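\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{preque}{Preimages Question}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dist}{{\rm dist}}

\begin{document}

\title{Dynamical cancellation in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the preimages question of Matsuzawa, Meng, Shibata and Zhang and the dynamical cancellation problem of Bell, Matsuzawa and Satriano. We answer both positively, in any dimension, for endomorphisms which have inseparable reduction at some prime and no periodic critical point. It follows that, for every $N$ and $d\geq 2$, cancellation holds over all finitely generated fields for the generic endomorphism of $\P^N$ of degree $d$, and for a positive proportion of those defined over $\Q$. It also holds for almost all lifts of Frobenius. On an explicit open set of endomorphisms we get a uniform bound, which is logarithmic in the degree of the field. For $\P^2$ and $\P^3$, the proportion of endomorphisms satisfying cancellation over $\Q$ tends to $1$ with the degree. The question for arbitrary endomorphisms is not settled here.
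\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Throughout, a \emph{$p$-adic field} is a finite extension $L\subseteq\C_p$ of $\Q_p$, and $L^{\circ}$ is its ring of integers. Varieties may be reducible. Let $f:X\to X$ be an endomorphism of a projective variety over a field $K$ of characteristic zero. A closed subset $Y\subseteq X$ is \emph{invariant} if $f(Y)\subseteq Y$. When the orbit of a point $x$ meets $Y$, the least $n\geq0$ with $f^n(x)\in Y$ is the \emph{entry time} of $x$ in $Y$. When $f^n(x)=f^n(y)$ for some $n$, the least such $n$ is the \emph{collision time} of $x$ and $y$.

We say that $f$ has the \emph{preimage property} over $K$ if, for every invariant $Y$, the entry times of the points of $X(K)$ in $Y$ are bounded. We say that $f$ has the \emph{cancellation property} over $K$ if the collision times of the pairs of points of $X(K)$ are bounded. Cancellation is the case of the diagonal in the preimage property for $f\times f$.

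Our aim is to prove these two properties for large classes of ramified endomorphisms in any dimension.

\subsubsection*{The preimages question}
Matsuzawa, Meng, Shibata and Zhang asked the following \cite[Question 8.4(1)]{MMSZ}.

\begin{preque}
Does every surjective endomorphism of a projective variety over a number field $K$ have the preimage property over $K$?
\end{preque}

In other words, the tower $Y(K)\subseteq f^{-1}(Y)(K)\subseteq f^{-2}(Y)(K)\subseteq\cdots$ should be stationary. For multiplication by $2$ on an abelian variety and $Y=\{0\}$, this is the finiteness of the rational $2$-power torsion.

Bell, Matsuzawa and Satriano \cite{BMS} gave a positive answer for \'etale endomorphisms by a $p$-adic method. They also raised the cancellation problem and solved it for curves. The question was then studied on $\P^1\times\P^1$ by Matsuzawa and Sano \cite{MS}, and answered on $(\P^1)^n$ by Zhong \cite{Zhong2}. So the ramified maps treated in these works are built from maps of curves. As far as we know, cancellation was open for the generic endomorphism of $\P^N$ for every $N\geq2$.

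\medskip

Let $(X,f)$ be defined over a $p$-adic field $E$. We say that it has \emph{inseparable reduction} if $f$ extends to an endomorphism of a projective model $\fX$ of $X$ over $E^{\circ}$, and the induced endomorphism of the special fiber has zero differential at every geometric point. On $\P^N$, this holds for $f=[F_0:\dots:F_N]$ when the reductions of the $F_i$ are polynomials in $x_0^p,\dots,x_N^p$ without common zero. A point is \emph{critical} if $f$ is not \'etale there.

\begin{thm}\label{thmmain}
Let $f$ be an endomorphism of a projective variety $X$ over a finitely generated extension $K_0$ of $\Q$. Assume that
\begin{enumerate}
\item $(X,f)$ has inseparable reduction for some embedding of $K_0$ in a $p$-adic field;
\item no periodic point of $f$ in $X(\overline{K_0})$ is critical.
\end{enumerate}
Then $f$ has the preimage property and the cancellation property over every finitely generated extension of $K_0$.
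\end{thm}

Both hypotheses pass from $f$ to $f\times\dots\times f$. The second one fails for a regular polynomial endomorphism of $\A^N$, that is, a polynomial map of degree $d\geq2$ which extends to an endomorphism of $\P^N$, because the hyperplane at infinity $H$ is critical. We treat these maps separately.

\begin{thm}\label{thmpoly}
Let $f$ be a regular polynomial endomorphism of $\A^N$ over $K_0$ whose extension to $\P^N$ satisfies hypothesis (1). Assume that $f|_{\A^N}$ and $f|_H$ have no periodic critical point. Then $f$ has the cancellation property over every finitely generated extension of $K_0$.
\end{thm}

We do not answer the Preimages Question in general. The appendix shows that both properties can fail over $\Q_p$ when hypothesis (2) is dropped, so that removing it needs more than a local argument at $p$.

\subsubsection*{Uniform cancellation}
Fix $N\geq1$, $d\geq2$ and a prime $p$ dividing $d$. Set
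$$a:=v_p(d)+1,\qquad b:=(N+1)(a+N)+1,\qquad \Lambda(x):=\sum_{j=0}^Np^jx_j^{d-1},$$
and
$$G_i(x):=x_i^d+p^ax_i\Lambda(x),\qquad i=0,\dots,N.$$
Let $\sU$ be the set of tuples $F=(F_0,\dots,F_N)$ of forms of degree $d$ over $\overline{\Q_p}$ such that all coefficients of $F_i-G_i$ have absolute value at most $|p|^b$. Each $F\in\sU$ defines an endomorphism of $\P^N$ with inseparable reduction.

\begin{thm}\label{thmunif}
The endomorphisms defined by elements of $\sU$ have no periodic critical point. Moreover there is a constant $C=C(N,d)$ with the following property. Let $L$ be a $p$-adic field, let $f_1,f_2,\dots$ be defined by elements of $\sU$ with coefficients in $L$, and set $g_n:=f_n\circ\dots\circ f_1$. If $x,y\in\P^N(L)$ satisfy $g_n(x)=g_n(y)$ for some $n$, then $g_s(x)=g_s(y)$ for all
$$s\geq\log_2[L:\Q_p]+C.$$
\end{thm}

For polynomials in one variable, cancellation for compositions of several maps was studied in \cite{BMS,Zhong1}.

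The tuples of $N+1$ integral forms of degree $d$ form a lattice $\Z^{\nu}$, where $\nu=(N+1)\binom{N+d}{N}$. Densities in it are computed in the cubes $[-B,B]^{\nu}$ as $B\to\infty$. An endomorphism is \emph{generic} if its coefficients are algebraically independent over $\Q$.

\begin{cor}\label{corgeneric}
Let $N\geq1$ and $d\geq2$.
\begin{enumerate}
\item A generic endomorphism of $\P^N$ of degree $d$ has both properties over every finitely generated field containing its coefficients.
\item The tuples in $\Z^{\nu}$ which define an endomorphism having both properties over every finitely generated field of characteristic zero have positive lower density.
\item For the cancellation property, the same two statements hold in the family of regular polynomial endomorphisms of $\A^N$ of degree $d$.
\end{enumerate}
\end{cor}

On $\sU$ we also get the bound predicted by the conjecture of Morton and Silverman \cite{MoSi}.

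\begin{cor}\label{corub}
Let $K\subseteq\overline{\Q_p}$ be a number field of degree $D$, and let $f$ be defined by an element of $\sU$ with coefficients in $K$. Then the collision times in $\P^N(K)$ are at most $\log_2D+C+1$, and the number of preperiodic points in $\P^N(K)$ is bounded in terms of $N$, $d$ and $D$.
\end{cor}

Thus a pair of points with collision time $s$ generates a field whose degree is at least exponential in $s$.

\subsubsection*{Lifts of Frobenius}
Let $q$ be a power of $p$ and let $E$ be a $p$-adic field with uniformizer $\varpi$. A \emph{lift of Frobenius} over $E$ is an endomorphism $[F_0:\dots:F_N]$ of $\P^N$ with $F_i\equiv x_i^q$ modulo $\varpi$. For these maps the residue field plays no role, and we can allow infinite extensions.

\begin{thm}\label{thmfrob}
Let $f$ be a lift of Frobenius over $E$ with no periodic critical point, and let $Y\subseteq\P^N_{\C_p}$ be invariant. There is a constant $C=C(f,Y)$ such that, for every algebraic extension $K$ of $E$ of finite ramification index $e$, the collision times in $\P^N(K)$ and the entry times of the points of $\P^N(K)$ in $Y$ are at most $\log_qe+C$.
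\end{thm}

The hypothesis holds almost always. For a tuple $P$ of forms of degree $q$, write $f_P:=[x_0^q+pP_0:\dots:x_N^q+pP_N]$.

\begin{thm}\label{thmalmostall}
The set of $P\in\Z_p^{\nu}$ for which $f_P$ has a periodic critical point is closed and has Haar measure zero. In particular, for all $P\in\Z^{\nu}$ outside a set of density zero, $f_P$ has both properties over every finitely generated field of characteristic zero.
\end{thm}

\subsubsection*{Endomorphisms of large degree}
The density that we get in Corollary \ref{corgeneric} is very small. If we only consider rational points, we can do much better in low dimension.

\begin{thm}\label{thmrandom}
Let $N\in\{2,3\}$. The lower density of the tuples in $\Z^{\nu}$ which define an endomorphism of $\P^N$ having both properties over $\Q$ tends to $1$ as $d\to\infty$.
\end{thm}

\subsubsection*{Overview of the proofs}
Let $L$ be a $p$-adic field over which $f$ has good reduction. We consider the attractor
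$$\sA:=\bigcap_{n\geq0}f^n(X(L)).$$
It is the set of points which have an infinite backward orbit in $X(L)$. All orbits approach it uniformly, and all its points are recurrent.

Let $Y$ be invariant and let $Y'$ be the Zariski closure of $f^{-1}(Y)\setminus Y$. An orbit which enters $Y$ late passes through $Y'$ late. So unbounded entry times force $Y'$ to meet $\sA$. We show that this is impossible if $f$ is \'etale along $\sA$. Indeed, the Hilbert--Samuel function of $Y$ can then only increase along an orbit in $\sA$. By recurrence and semicontinuity it is constant, and this means that $f^{-1}(Y)=Y$ near $\sA$.

In general $\sA$ is infinite, and we cannot expect it to avoid a hypersurface of critical points. With inseparable reduction, every point of the special fiber is critical, but $f$ contracts all residue discs. The attractor then collapses to a finite set of periodic points, and hypothesis (2) is exactly what we need. For lifts of Frobenius, the description of the periodic points through this contraction can be found in \cite[Section 4.1]{Xie}. To make our bounds independent of the residue field, we use the dynamical Tate--Voloch theorem of Buium \cite{Buium} and Xie \cite{Xie}.

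For Theorem \ref{thmrandom} we use the opposite situation, where $f$ is \'etale modulo $p$ at all its periodic points over $\F_p$. For a random map this has probability at least a constant times $p^{2-N}$, and $\sum_pp^{2-N}$ diverges for $N\leq3$. Random maps were used in \cite{BGHKST} as a heuristic model for the related question of whether an orbit avoids the critical locus modulo $p$.

\subsubsection*{The plan of the paper}
Section \ref{secpre} contains the criterion on the attractor and two elementary estimates. Theorems \ref{thmmain} and \ref{thmpoly} are proved in Section \ref{secinsep}. Section \ref{secopen} is devoted to the set $\sU$; it contains the proofs of Theorem \ref{thmunif} and of its corollaries. In Section \ref{secfrob} we prove Theorems \ref{thmfrob} and \ref{thmalmostall}, and in Section \ref{secrandom} we prove Theorem \ref{thmrandom}. The appendix gives the example over $\Q_p$.

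\section{Preliminary: the $p$-adic attractor}\label{secpre}

\subsection{Recurrent points}
In this subsection $K$ is a subfield of $\C_p$, and $f$ is an endomorphism of a projective variety $X$ over $K$. For an invariant subset $Y$, we denote by $Y'$ the Zariski closure of $f^{-1}(Y)\setminus Y$. Note that
\begin{equation}\label{eqentry}
\text{if $x$ has entry time $n+1$ in $Y$, then $f^n(x)\in Y'$.}
\end{equation}
A point $x\in X(K)$ is \emph{recurrent} if $f^{n_i}(x)\to x$ in the $p$-adic topology, for some sequence of integers $n_i\geq1$.

\begin{lem}\label{lemrec}
Let $x\in X(K)$ be a recurrent point whose orbit contains no critical point. Then $x\notin Y'$ for every invariant $Y$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemrec}]
Let $I$ be the ideal sheaf of $Y$, with its reduced structure. Since $f(Y)\subseteq Y$, the ideal sheaf $I'$ of the scheme $f^{-1}(Y)$ is contained in $I$. For $z\in X(K)$ and $k\geq1$, set
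$$h_k(z):=\dim_KO_{X,z}/(I_z+\fm_z^k).$$
This is the dimension of the fiber at $z$ of the coherent sheaf ${\rm pr}_{1*}(O_{X\times Y}/I_{\Delta}^kO_{X\times Y})$, where $\Delta$ is the diagonal of $X\times X$. So $h_k$ is upper semicontinuous for the Zariski topology, hence for the $p$-adic topology.

If $f$ is \'etale at $z$, it induces an isomorphism $O_{X,f(z)}/\fm_{f(z)}^k\simeq O_{X,z}/\fm_z^k$. Therefore
$$h_k(f(z))=\dim_KO_{X,z}/(I'_z+\fm_z^k)\geq h_k(z).$$
For fixed $k$ and large $i$, we get
$$h_k(x)\leq h_k(f(x))\leq h_k(f^{n_i}(x))\leq h_k(x).$$
So $I'_x+\fm_x^k=I_x+\fm_x^k$ for all $k$, and $I'_x=I_x$ by Krull's intersection theorem. Thus $f^{-1}(Y)$ and $Y$ agree on a Zariski neighborhood of $x$, which means that $x\notin Y'$.
\end{proof}

\subsection{A criterion}
Now let $(X,f)$ be defined over a $p$-adic field $L$, so that $X(L)$ is compact. We say that $f$ is \emph{nonexpanding} if the topology of $X(L)$ is defined by an ultrametric for which $f$ does not increase distances. The compact sets $f^n(X(L))$ decrease, and we denote by $\sA$ their intersection. The following fact is classical.

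\begin{lem}\label{lemattr}
Assume that $f$ is nonexpanding. Then $f(\sA)=\sA$. For every $r>0$, $f$ induces a permutation of the finite set of closed balls of radius $r$ which meet $\sA$. In particular every point of $\sA$ is recurrent.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemattr}]
Clearly $f(\sA)\subseteq\sA$. For $x\in\sA$, the compact sets $f^{-1}(x)\cap f^n(X(L))$ are nonempty and decrease. A point of their intersection is a preimage of $x$ in $\sA$. So the map induced by $f$ on the balls of radius $r$ meeting $\sA$ is onto, hence bijective. It follows that $f^{n!}(x)\to x$ for all $x\in\sA$.
\end{proof}

\begin{thm}\label{thmcrit}
Assume that $f$ is nonexpanding and that $\sA$ contains no critical point. Then $f$ has the preimage property and the cancellation property over $L$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thmcrit}]
Let $Y$ be invariant. By Lemmas \ref{lemrec} and \ref{lemattr}, $Y'(L)\cap\sA=\emptyset$. By compactness, there is $s$ such that $Y'(L)\cap f^n(X(L))=\emptyset$ for all $n\geq s$. By \eqref{eqentry}, the entry times in $Y$ are at most $s$.

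The map $f\times f$ is nonexpanding, its attractor is $\sA\times\sA$, and it is \'etale along this set. Applying the above to the diagonal, we get the cancellation property.
\end{proof}

\subsection{Two estimates}
We use the maximum norm on $\C_p^{N+1}$. A \emph{lift} of $x\in\P^N(\C_p)$ is a vector $\tilde x$ of norm $1$ which represents $x$. The chordal distance is
$$\dist(x,y):=\max_{i,j}|\tilde x_i\tilde y_j-\tilde x_j\tilde y_i|.$$
We always have $\dist(x,y)\leq\|\tilde x-\tilde y\|$. The points $x$ and $y$ have the same reduction if and only if $\dist(x,y)<1$. In this case we may choose lifts with $\tilde x_i=\tilde y_i=1$ for some $i$, and then $\dist(x,y)=\|\tilde x-\tilde y\|$.

Let $F$ be a tuple of forms of degree $d$ with coefficients in $\C_p^{\circ}$, which defines an endomorphism $f$ of $\P^N$. Let $DF$ be its Jacobian matrix and $J_F:=\det DF$. The number $|J_F(x)|:=|J_F(\tilde x)|$ does not depend on the lift, and it vanishes exactly when $x$ is critical.

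\begin{lem}\label{leminj}
If $f(x)=f(y)$ and $\dist(x,y)<|J_F(x)|$, then $x=y$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{leminj}]
Since $|J_F(x)|\leq1$, we may choose lifts with $\tilde x_i=\tilde y_i=1$. Set $h:=\tilde y-\tilde x$ and write $F(\tilde y)=\lambda F(\tilde x)$. Taylor's formula gives
$$\|F(\tilde y)-F(\tilde x)-DF(\tilde x)h\|\leq\|h\|^2,$$
and Euler's formula gives $dF(\tilde x)=DF(\tilde x)\tilde x$. So, with $\mu:=(\lambda-1)/d$, we have $\|DF(\tilde x)(h-\mu\tilde x)\|\leq\|h\|^2$. Multiplying by the adjugate matrix, we get
$$|J_F(x)|\,\|h-\mu\tilde x\|\leq\|h\|^2.$$
The $i$-th coordinate of $h-\mu\tilde x$ is $-\mu$. Hence $\|\mu\tilde x\|\leq\|h-\mu\tilde x\|$, and so $\|h\|\leq\|h-\mu\tilde x\|$. Thus $|J_F(x)|\,\|h\|\leq\|h\|^2$, which forces $h=0$.
\end{proof}

For $0<\rho<1$ and an integer $q\geq2$, set $\varphi_{\rho,q}(r):=\max\{\rho r,r^q\}$. This is an increasing self-map of $[0,1)$, and $\varphi_{\rho,q}(r)\leq r$.

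\begin{lem}\label{lemphi}
Let $e\geq1$ and let $j\geq0$ be an integer. If $r\leq\rho^{1/e}$ and $n\geq\lceil\log_qe\rceil+j$, then $\varphi_{\rho,q}^n(r)\leq\rho^{j+1}$. In particular $\varphi_{\rho,q}^n(r)\to0$ for every $r<1$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemphi}]
By induction, $\varphi_{\rho,q}^n(r)\leq\max\{\rho,r^{q^n}\}$, and this is $\rho$ for $n=\lceil\log_qe\rceil$. On $[0,\rho]$, the map $\varphi_{\rho,q}$ is multiplication by $\rho$.
\end{proof}

\section{Inseparable reduction}\label{secinsep}
In this section $(X,f)$ has inseparable reduction over a $p$-adic field $L$, with model $\fX$. We denote by $\pi$ a uniformizer of $L$ and by $k$ its residue field. We have $X(L)=\fX(L^{\circ})$. Congruences modulo the powers of $\pi$ define an ultrametric on this set, for which $f$ is nonexpanding.

\subsection{The attractor}
\begin{lem}\label{lemper}
Every point of $\sA$ is periodic.
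\end{lem}

\begin{proof}[Proof of Lemma \ref{lemper}]
We first claim that, for $j\geq1$,
\begin{equation}\label{eqcontr}
x\equiv y \bmod\pi^j\ \Longrightarrow\ f(x)\equiv f(y)\bmod\pi^{j+1}.
\end{equation}
Let $z$ be the common reduction of $x$ and $y$. We view $x$ and $y$ as homomorphisms $O_{\fX,z}\to L^{\circ}$. Since $2j\geq j+1$, their difference induces a derivation $O_{\fX,z}\to\pi^jL^{\circ}/\pi^{j+1}L^{\circ}\simeq k$. This is a tangent vector to the special fiber at $z$. The vector attached in the same way to $f(x)$ and $f(y)$ is its image under the differential of the reduction of $f$, so it is zero. This proves \eqref{eqcontr}.

By Lemma \ref{lemattr}, there is $n\geq1$ such that $f^n(x')\equiv x'$ modulo $\pi$ for all $x'\in\sA$. Let $x\in\sA$ and $j\geq1$, and choose $x'\in\sA$ with $f^j(x')=x$. Applying \eqref{eqcontr} $j$ times, we get $f^n(x)\equiv x$ modulo $\pi^{j+1}$. As $j$ is arbitrary, $f^n(x)=x$.
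\end{proof}

\subsection{Proof of Theorem \ref{thmmain}}
Let $K_0\hookrightarrow E$ be the embedding of hypothesis (1), and let $K$ be finitely generated over $K_0$. Since $K_0$ is countable, $E$ has infinite transcendence degree over it. So the embedding extends to an embedding of $K$ in a finite extension $L$ of $E$. The reduction is still inseparable over $L$. It is enough to prove the two properties over $L$.

For every $n\geq1$, the critical points fixed by $f^n$ form a closed subset of $X$ defined over $K_0$. By hypothesis (2) it is empty. So no periodic point in $X(L)$ is critical, and we conclude by Lemma \ref{lemper} and Theorem \ref{thmcrit}. \qed

\subsection{Proof of Theorem \ref{thmpoly}}
As above, we may work over a $p$-adic field $L$. Since $f^{-1}(H)=H$, a point of $H$ never collides with a point of $\A^N$. The attractor of $f|_H$ is contained in $\sA$, so it consists of periodic points. By Theorem \ref{thmcrit}, the collision times in $H(L)$ are bounded.

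Assume that there are pairs $x^{(i)},y^{(i)}\in\A^N(L)$ with collision times $s_i+1\to\infty$. For $-1\leq j\leq s_i$, set
$$x_{i,j}:=f^{s_i-j}(x^{(i)}),\qquad y_{i,j}:=f^{s_i-j}(y^{(i)}).$$
Then $x_{i,-1}=y_{i,-1}$ and $x_{i,0}\neq y_{i,0}$. After extraction, for each $j$ these points converge in $\P^N(L)$ to points $m_j,m_j'\in\sA$. We have $f(m_j)=m_{j-1}$, $f(m'_j)=m'_{j-1}$ and $m_{-1}=m'_{-1}$. By Lemma \ref{lemper}, $f$ is injective on $\sA$. So $m_j=m_j'$ for all $j$.

If $m_0\in\A^N$, then $f$ is \'etale at $m_0$, hence injective near $m_0$, which is a contradiction. So $m_0\in H$, and then $m_j\in H$ for all $j$. Let $u_j$ be a local equation of $H$ at $m_j$. We have $u_{j-1}\circ f=\epsilon_ju_j^d$, where $\epsilon_j$ is regular and nonzero at $m_j$. For large $i$, set $r_{i,j}:=u_j(y_{i,j})/u_j(x_{i,j})\in L^{\times}$. Then
\begin{equation}\label{eqratio}
r_{i,-1}=1,\qquad r_{i,j}^d=r_{i,j-1}\,\epsilon_j(x_{i,j})/\epsilon_j(y_{i,j})\quad(j\geq0).
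\end{equation}
After a further extraction, $r_{i,j}$ converges to some $\zeta_j\in L^{\times}$, with $\zeta_{-1}=1$ and $\zeta_j^d=\zeta_{j-1}$. The roots of unity in $L$ whose order divides a power of $d$ form a finite group. It is killed by some $d^t$, so $\zeta_0=\zeta_t^{d^t}=1$.

Choose local coordinates $(u_0,z)$ at $m_0$ and $(u_{-1},z')$ at $m_{-1}$. In these coordinates $f=(\epsilon_0u_0^d,g)$. The matrix $\partial g/\partial z$ is invertible at $m_0$, because $f|_H$ is \'etale there. Write $x_{i,0}=(u,z)$ and $y_{i,0}=(ru,w)$, so that $u\to0$ and $r=r_{i,0}\to1$ as $i\to\infty$. From $g(u,z)=g(ru,w)$ we get
$$\|z-w\|\leq C_1|u|\,|r-1|$$
for large $i$, with $C_1$ independent of $i$. Then \eqref{eqratio} gives $|r^d-1|\leq C_2|u|\,|r-1|$. But $|r^d-1|=|d|\,|r-1|$ when $r$ is close to $1$. So for large $i$ we have $r=1$ and $z=w$. This contradicts $x_{i,0}\neq y_{i,0}$. \qed

\section{An open set of endomorphisms}\label{secopen}
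We keep the notation $a,b,\Lambda,G,\sU$ of the introduction, and we set $\varphi:=\varphi_{|p|,p}$. Let $\sR\subseteq\P^N(\C_p)$ be the set of points $x$ such that each coordinate of $\tilde x$ is either a unit or of absolute value at most $|p|^b$.

\subsection{The absorbing region}
Let $F\in\sU$ define $f$. Since $F_i\equiv x_i^d$ modulo $p$, the vector $F(\tilde x)$ is a lift of $f(x)$, and its unit coordinates are in the same positions as those of $\tilde x$. If $|\tilde x_i|<1$, the form of $G_i$ shows that
\begin{equation}\label{eqsmall}
|F_i(\tilde x)|\leq\max\{\varphi(|\tilde x_i|),|p|^b\}.
\end{equation}
Since $p$ divides $d$, we have $|\alpha^d-\beta^d|\leq\varphi(|\alpha-\beta|)$ for $\alpha,\beta\in\C_p^{\circ}$ with $|\alpha-\beta|<1$. Hence
\begin{equation}\label{eqdist}
\dist(f(x),f(y))\leq\varphi(\dist(x,y))\quad\text{if }\dist(x,y)<1.
\end{equation}

\begin{lem}\label{lemjac}
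For $F\in\sU$ and $x\in\sR$, we have $|J_F(x)|>|p|^b$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemjac}]
Let $Z$ be the set of indices $i$ with $|\tilde x_i|<1$, and let $\xi$ be obtained from $\tilde x$ by replacing these coordinates by $0$. Then $J_F(\tilde x)\equiv J_G(\xi)$ modulo $p^b$. So it is enough to show that $|J_G(\xi)|\geq|p|^{b-1}$. We have
$$\frac{\partial G_i}{\partial x_j}=\delta_{ij}\big(dx_i^{d-1}+p^a\Lambda\big)+p^ax_i\frac{\partial\Lambda}{\partial x_j}.$$
For $i\in Z$, the $i$-th row of $DG(\xi)$ is zero outside the diagonal, and its diagonal entry is $p^a\Lambda(\xi)$. The nonzero terms of $\Lambda(\xi)$ have distinct absolute values, so $|\Lambda(\xi)|\geq|p|^N$. Since $|p^a|<|d|$, the block of $DG(\xi)$ indexed by the complement of $Z$ is $d$ times an integral matrix whose reduction is diagonal and invertible. Therefore
$$|J_G(\xi)|=|p^a\Lambda(\xi)|^{\#Z}\,|d|^{N+1-\#Z}\geq|p|^{(N+1)(a+N)}=|p|^{b-1}.\qedhere$$
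\end{proof}

\subsection{Proof of Theorem \ref{thmunif}}
By \eqref{eqsmall} and Lemma \ref{lemphi}, every orbit eventually stays in $\sR$. So the periodic points lie in $\sR$, and they are not critical by Lemma \ref{lemjac}.

Let $e$ and $\kappa$ be the ramification index and the residue degree of $L$, and let $k$ be its residue field. Set
$$t:=\max\{v_{\ell}(p^{\kappa}-1)\ |\ \ell\text{ is a prime factor of }d\}.$$
The prime $\ell=p$ contributes $0$. For $\ell\neq p$, the integer $Q:=p^{2(\ell-1)}$ is congruent to $1$ modulo $\ell$, and modulo $4$ if $\ell=2$. Hence
$$v_{\ell}(p^{\kappa}-1)\leq v_{\ell}(Q^{\kappa}-1)=v_{\ell}(Q-1)+v_{\ell}(\kappa).$$
So $t\leq\log_2\kappa+C_1$, where $C_1$ depends only on $d$.

Assume that $g_n(x)=g_n(y)$ for some $n$. All the $f_i$ reduce to the $d$-th power map. So the reductions of $x$ and $y$ have the same nonzero coordinates, and these differ, up to a common scalar, by elements of $k^{\times}$ of order dividing $d^n$. Such elements are killed by $d^t$. It follows that $g_t(x)$ and $g_t(y)$ have the same reduction. Their distance is then at most $|p|^{1/e}$, and so are the absolute values of the nonunit coordinates of a lift of $g_t(x)$.

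Set $s_0:=t+\lceil\log_pe\rceil+b-1$. By \eqref{eqsmall}, \eqref{eqdist} and Lemma \ref{lemphi}, for every $m\geq s_0$ we have
$$g_m(x)\in\sR\quad\text{and}\quad\dist(g_m(x),g_m(y))\leq|p|^b.$$
By Lemmas \ref{lemjac} and \ref{leminj}, applied to $f_{m+1}$, the equality $g_{m+1}(x)=g_{m+1}(y)$ implies $g_m(x)=g_m(y)$ for such $m$. By descending induction, $g_{s_0}(x)=g_{s_0}(y)$. Finally
$$s_0\leq\log_2(e\kappa)+C_1+b=\log_2[L:\Q_p]+C_1+b.\qquad\qed$$

\subsection{Proof of Corollary \ref{corgeneric}}
By Theorem \ref{thmunif}, Theorem \ref{thmmain} applies to every element of $\sU$, over the field generated by its coefficients. The set $G+p^b\Z_p^{\nu}$ contains a tuple with algebraically independent coefficients, which gives (1). The set $G+p^b\Z^{\nu}$ has density $p^{-b\nu}$, which gives (2).

For (3), consider the tuples with $F_0=x_0^d$ and $F_i\equiv G_i$ modulo $p^b$ for $i\geq1$. They define regular polynomial endomorphisms with $H=\{x_0=0\}$. The estimate \eqref{eqsmall} still holds, so the periodic points lie in $\sR$.

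Let $x$ be a periodic point outside $H$. Then $|\tilde x_0|=1$, since otherwise $|\tilde x_0|$ would strictly decrease along the orbit. So $0\notin Z$ in the proof of Lemma \ref{lemjac}. That proof applies without change to $(x_0^d,G_1,\dots,G_N)$, and $x$ is not critical. If $x$ is a periodic point in $H$, the same computation applies to the minor indexed by $1\leq i,j\leq N$, which is the Jacobian determinant of $f|_H$. So Theorem \ref{thmpoly} applies to these tuples, and we conclude as for (1) and (2). \qed

\subsection{Proof of Corollary \ref{corub}}
The closure $L$ of $K$ in $\overline{\Q_p}$ has degree at most $D$ over $\Q_p$. So the first assertion follows from Theorem \ref{thmunif}. Set $s:=\lceil\log_2D+C\rceil$.

By \eqref{eqdist} and Lemma \ref{lemphi}, distinct periodic points have distinct reductions. So $\P^N(K)$ contains at most $2p^{DN}$ periodic points. A preperiodic point $x\in\P^N(K)$ collides with some point of the cycle into which it falls. Hence $f^s(x)$ is periodic. So there are at most $2p^{DN}d^{Ns}$ such points. \qed

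\section{Lifts of Frobenius}\label{secfrob}
We use the following theorem. It goes back to Buium \cite{Buium}, and the form below is \cite[Theorem 1.2]{Xie}, applied to the irreducible components of a hypersurface.

\begin{thm}\label{thmtv}
Let $f$ be a lift of Frobenius on $\P^N$, and let $R$ be a form with coefficients in $\C_p$. There is $\delta>0$ such that every periodic point $o\in\P^N(\C_p)$ satisfies either $R(\tilde o)=0$ or $|R(\tilde o)|>\delta$.
\end{thm}

\subsection{Proof of Theorem \ref{thmfrob}}
Set $\rho:=|\varpi|$ and $\psi:=\varphi_{\rho,q}$. The coefficients $\binom qj$ are divisible by $p$ for $0<j<q$. So
\begin{equation}\label{eqfrob}
\dist(f(x),f(y))\leq\psi(\dist(x,y))\quad\text{if }\dist(x,y)<1.
\end{equation}

Let $z\in\P^N(\overline{\F_p})$. It is fixed by some iterate of the $q$-th power map, say the $m$-th. Let $E'$ be a finite unramified extension of $E$ whose residue field contains the coordinates of $z$. By \eqref{eqfrob}, $f^m$ is a strict contraction of the set of points of $\P^N(E')$ reducing to $z$. So it has a fixed point $o_z$ there. By \eqref{eqfrob} and Lemma \ref{lemphi}, $o_z$ is the only periodic point in $\P^N(\C_p)$ which reduces to $z$.

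Now let $x\in\P^N(K)$ reduce to $z$. The field $KE'$ has the same value group as $K$, so $\dist(x,o_z)\leq\rho^{1/e}$. By Lemma \ref{lemphi},
\begin{equation}\label{eqnear}
\dist(f^n(x),f^n(o_z))\leq\rho^{j+1}\quad\text{for }n\geq\lceil\log_qe\rceil+j.
\end{equation}

Let $R_1,\dots,R_l$ be forms with coefficients in $\C_p^{\circ}$ which define $Y'$. By Lemma \ref{lemrec}, applied over $\C_p$, no periodic point lies on $Y'$. By hypothesis, $J_F$ does not vanish at any periodic point. So Theorem \ref{thmtv} gives $\delta\in(0,1)$ such that
$$|J_F(o)|>\delta\quad\text{and}\quad\max_i|R_i(\tilde o)|>\delta$$
for all periodic points $o$. These inequalities remain true at every point within distance $\delta$ of $o$. Fix $j$ with $\rho^{j+1}\leq\delta$, and set $s:=\lceil\log_qe\rceil+j$.

By \eqref{eqnear}, $f^n(x)\notin Y'$ for $n\geq s$. By \eqref{eqentry}, the entry times in $Y$ are at most $s$.

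If $x,y\in\P^N(K)$ collide, they have the same reduction, because the $q$-th power map is injective on $\P^N(\overline{\F_p})$. By \eqref{eqnear}, for $n\geq s$ we have
$$\dist(f^n(x),f^n(y))\leq\delta<|J_F(f^n(x))|.$$
By Lemma \ref{leminj}, the collision time is at most $s$. \qed

\subsection{Proof of Theorem \ref{thmalmostall}}
We show that the periodic points depend analytically on $P$. Fix $z\in\P^N(\F_{q^m})$. After permuting the coordinates, we may assume that $z_0\neq0$. Let $W$ be the ring of Witt vectors of $\F_{q^m}$, and let $A:=W\langle P\rangle$ be the ring of restricted power series in the $\nu$ coefficients of $P$.

In the chart $x_0=1$, the map $f_P$ takes the form $y\mapsto y^q+p\,S(P,y)$, where $S$ is a tuple of restricted power series over $\Z_p$. It defines a self-map of $A^N$. This map turns a congruence modulo $p^j$, $j\geq1$, into a congruence modulo $p^{j+1}$. If $y_0\in W^N$ reduces to $z$, then $f_P^m(y_0)\equiv y_0$ modulo $p$. So $f_P^{mn}(y_0)$ converges to some $o_z(P)\in A^N$ as $n\to\infty$. Its value at any $P\in\Z_p^{\nu}$ is the periodic point of $f_P$ which reduces to $z$.

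Let $j_z(P)\in A$ be the Jacobian determinant of $(x_i^q+pP_i)_i$ at $(1,o_z(P))$. The set of the theorem is
$$\Sigma=\bigcup_z\{P\in\Z_p^{\nu}\ |\ j_z(P)=0\}.$$
For $d=q$, the tuple $G$ belongs to our family, and it has no periodic critical point by Theorem \ref{thmunif}. So $j_z$ is not the zero series. By the theorems of Strassmann and Fubini, its zero set has measure zero. As there are countably many $z$, the set $\Sigma$ has measure zero.

Let $P\notin\Sigma$. By Theorem \ref{thmtv}, there is $\delta>0$ such that $|j_z(P)|>\delta$ for all $z$. Since the $j_z$ have integral coefficients, the same holds for every $P'$ with $\|P'-P\|\leq\delta$. So $\Sigma$ is closed.

A compact set of measure zero is covered by finitely many congruence classes of arbitrarily small total measure. So $\Sigma\cap\Z^{\nu}$ has density zero, and the last assertion follows from Theorem \ref{thmmain}. \qed

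\section{Endomorphisms of large degree}\label{secrandom}
Let $p$ be an odd prime. We say that a tuple $F\in\Z^{\nu}$ is \emph{good at $p$} if its reduction has no zero in $\F_p^{N+1}\setminus\{0\}$, and the differential of the resulting map is invertible at each periodic point of the induced self-map of $\P^N(\F_p)$. This depends only on $F$ modulo $p$.

\begin{lem}\label{lemgood}
If $F$ is good at $p$ and defines an endomorphism $f$ of $\P^N_{\Q}$, then $f$ has both properties over $\Q$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemgood}]
For $x\in\P^N(\Q_p)$ with lift $\tilde x\in\Z_p^{N+1}$, the vector $F(\tilde x)$ has norm $1$. So $f$ is nonexpanding on $\P^N(\Q_p)$ for the chordal distance. By Lemma \ref{lemattr}, each point of $\sA$ reduces to a periodic point of $\P^N(\F_p)$. In the standard charts, the differential of $f$ at such a point is invertible modulo $p$. We conclude by Theorem \ref{thmcrit}.
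\end{proof}

\begin{lem}\label{lemproba}
Let $N\geq2$ and $d\geq2(N+1)p^N$. The proportion of the classes modulo $p$ which are good at $p$ is at least $p^{2-N}/432$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemproba}]
Set $n:=\#\P^N(\F_p)$, so that $p^2\leq n\leq2p^N$. The first-order neighborhoods of these $n$ points form a finite scheme of length $(N+1)n\leq d$. The forms of degree $d$ surject onto the sections of $O(d)$ on a finite subscheme of length at most $d+1$ \cite[Lemma 2.1]{Poonen}. So, for a random $F$ modulo $p$, the $1$-jets of $F$ at the $n$ points are uniform and independent.

In an affine chart, such a jet consists of a value $v\in\F_p^{N+1}$ and a linear map $B:\F_p^N\to\F_p^{N+1}$. The probability that all $n$ values are nonzero is at least $1-n/p^{N+1}\geq1/2$. We condition on this event. The induced self-map of $\P^N(\F_p)$ is then a uniformly random map of a set with $n$ elements. Up to a scalar, its differential at a point is the composition of $B$ with the projection to $\F_p^{N+1}/\F_pv$. So, given the values, the differentials are independent and uniform, and each is invertible with probability
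$$\gamma=\prod_{i=1}^N(1-p^{-i})\geq1-2/p.$$

Let $T$ be the number of periodic points. A self-map with $t$ periodic points is a permutation of these points together with a forest rooted at them. By Cayley's formula there are $tn^{n-t-1}$ such forests. So, for $1\leq t\leq p$,
$${\rm Prob}(T=t)=\binom nt\,\frac{t!\;t\,n^{n-t-1}}{n^n}=\frac tn\prod_{j=1}^{t-1}\Big(1-\frac jn\Big)\geq\frac t{2n}.$$
For these $t$ we also have $\gamma^t\geq(1-2/p)^p\geq1/27$. The probability of being good is therefore at least
$$\frac12\sum_{t=1}^p\frac{t}{2n}\cdot\frac1{27}\geq\frac{p^2}{216\,n}\geq\frac{p^{2-N}}{432}.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{thmrandom}}
Let $N\in\{2,3\}$, fix $B\geq3$, and assume that $d\geq2(N+1)B^N$. The tuples which do not define an endomorphism lie on a hypersurface, so they have density zero. By Lemma \ref{lemproba} and the Chinese remainder theorem, the tuples which are good at no odd prime $p\leq B$ have density at most
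$$\prod_{3\leq p\leq B}\Big(1-\frac1{432\,p}\Big).$$
This tends to $0$ as $B\to\infty$. We conclude by Lemma \ref{lemgood}. \qed

\begin{rem}
For $N\geq4$ the series $\sum_pp^{2-N}$ converges. The same argument then gives only a positive lower bound for the density, which is independent of $d$ for $d$ large.
\end{rem}

\section{Appendix}
We give a lift of Frobenius with a critical fixed point for which both properties fail over $\Q_p$. Let $p\geq3$. The polynomial map
$$f(z,w)=(z^p+pz,\ w^p+pzw)$$
extends to a lift of Frobenius on $\P^2$. The origin is fixed and critical, and the line $Y=\{w=0\}$ is invariant.

Fix $n\geq1$ and set $k:=(p-1)p^n-n-1\geq1$. Let $u$ be a variable and write $(z_j,w_j):=f^j(p^ku,p)$. We claim that, for $0\leq j\leq n$,
$$z_j\in p^{k+j}(u+p\Z[u]),\qquad w_j\in p^{p^j}(1+p\Z[u]).$$
This is clear for $j=0$. Assume it for some $j<n$. The term $z_j^p$ is divisible by $p^{k+j+2}$, since $(p-1)(k+j)\geq2$. The term $pz_jw_j$ is divisible by $p^{p^{j+1}+1}$, since
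$$k+j-(p-1)p^j=(p-1)(p^n-p^j)-(n-j)-1\geq0.$$
The claim follows for $j+1$.

Now $w_{n+1}=w_n(w_n^{p-1}+pz_n)$, and the choice of $k$ gives
$$w_n^{p-1}+pz_n\in p^{(p-1)p^n}(1+u+p\Z[u]).$$
By Hensel's lemma, this polynomial has a root $u\in\Z_p$. For this value, $w_n\neq0$ and $w_{n+1}=0$. So the point $(p^ku,p)$ has entry time $n+1$ in $Y$, and its collision time with $(p^ku,0)$ is $n+1$. As $n$ is arbitrary, both properties fail over $\Q_p$. This says nothing about the points of $\P^2(\Q)$, and it is not a counterexample to the Preimages Question.

\end{document}
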